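\documentclass[prb,aps,12pt,a4paper]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Density of states for almost diagonal random matrices:\\ the virial expansion to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find every term of the virial expansion for the density of states (DOS) of Gaussian random matrices with independent entries and an arbitrary variance profile, in the orthogonal ($\beta=1$) and unitary ($\beta=2$) classes. Each term is an explicit sum over trees. We prove that the series converges uniformly in the matrix size and in the energy if the off-diagonal variances in each row sum to less than a constant close to $0.2945/\beta$, and that this constant is optimal. In the tails of the spectrum no weak-coupling assumption is needed, and the series can be summed. For critical power-law banded matrices of any bandwidth $b$, the ratio of the DOS to the Poissonian one tends to $(\sinh\pi b/\pi b)^{\beta}$. For $\beta=2$ we also obtain the long-time limit of every virial term of this ensemble and compare the results with the Moshe-Neuberger-Shapiro model.
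\end{abstract}

\maketitle

Random matrices whose entries decay away from the diagonal are a standard setting for the localization transition. In the {\it power-law banded random matrix} (PLBRM) ensemble \cite{MF} on a ring of $N$ sites, the off-diagonal variances are
\begin{equation}\label{PL}
\langle|H_{xy}|^2\rangle=\frac12\,\frac{1}{1+\left|\frac{N}{\pi b}\sin\frac{\pi(x-y)}{N}\right|^{2\alpha}}\,,
\end{equation}
and $\alpha=1$ is the critical case. A close relative is the model of Moshe, Neuberger and Shapiro (MNS) \cite{MNS}, which amounts to placing the sites of the critical ring at random, mutually repelling positions \cite{KM}. Its unitary version is solvable in terms of free fermions \cite{MNS,Joh}. No such solution is known for PLBRM.

For $b\ll1$ the matrices are almost diagonal, and Yevtushenko and Kravtsov proposed to expand their spectral statistics in the number of interacting levels \cite{YK0}. In Ref.~\cite{YK} they computed the two-level term of this {\it virial expansion} for the density of states (DOS). They inferred from it that the DOS has no Lifshitz tails at $\alpha>1/2$, and that PLBRM and MNS agree at long times but differ at short ones. Later work reached three levels for two-point quantities \cite{KYC,YO,KrYC}, and Ref.~\cite{YO} expresses the general term as a superintegral. To our knowledge, the general term of the DOS has not been evaluated and the remainder of the series has not been bounded.

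Convergent expansions of the DOS are known for the Anderson model at strong disorder \cite{CFS,KKN,Kam}. They rely on bounded, absolutely summable hopping amplitudes, and both properties fail for critical PLBRM. Other rigorous results concern wide bands \cite{DPS,FYY} or matrices of finite range \cite{BH}.

Here we obtain all virial terms in closed form, Eq.~(\ref{tree}). From this formula we derive the optimal condition for convergence, Eq.~(\ref{conv}), the exact tail of the DOS at arbitrary coupling, Eq.~(\ref{tail}), and the long-time limit of every term for the critical unitary PLBRM, Eq.~(\ref{long}). The lowest orders of Eqs.~(\ref{tree}), (\ref{tail}) and (\ref{long}) are the results of Ref.~\cite{YK}. We count paths by their last exits, a known method which gives the density of local times of a Markov chain \cite{HKST} (see also \cite{Lut,BHK}) and the moments of the invariant Gaussian ensembles \cite{Lass,Ber,Gur}. What we add to it is the exact average over an arbitrary variance profile and the estimates that follow.

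Let $H$ be an $N\times N$ real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) matrix whose entries on and above the diagonal are independent centered Gaussians. We write $H_{xx}=\varepsilon_x$ and $H_{xy}=V_{xy}$ for $x\ne y$, with
\begin{equation}\label{model}
\langle\varepsilon_x^2\rangle=\frac1\beta\,,\qquad
\langle|V_{xy}|^2\rangle=\frac{J_{xy}}2\,,\qquad
\langle V_{xy}^2\rangle=0\ \mbox{ for }\beta=2 .
\end{equation}
The symmetric profile $J_{xy}\ge0$ is arbitrary. The estimates will involve it only through
\[
S=\max_x\sum_{y\ne x}J_{xy}\,,\qquad \kappa=\max_{x\ne y}J_{xy}\,.
\]
In the notation of Ref.~\cite{YK}, $J_{xy}=2b^2{\cal F}(|x-y|)$ and $S=2b^2R_N(1)$.

Fix a site $o$. We study the averaged local DOS and its Laplace transform,
\[
\rho(E)=\langle\delta(E-H)_{oo}\rangle\,,\qquad
M(\tau)=\langle(e^{\tau H})_{oo}\rangle=\int\rho(E)\,e^{\tau E}\,dE\,,\quad\tau\in\mathbb C .
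\]
The total DOS and its Fourier transform $C(t)$ are the sums of $\rho(E)$ and $M(it)$ over $o$. All bounds below are uniform in $o$ and $N$.

Let $M^B$ denote the function $M$ for the submatrix on a set of sites $B\ni o$. The irreducible contribution of a set $A\ni o$, and the virial term with $k+1$ levels, are
\begin{equation}\label{vir}
M_A=\sum_{o\in B\subset A}(-1)^{|A\setminus B|}M^B\,,\qquad M_k=\sum_{|A|=k+1}M_A\,.
\end{equation}
Then $M=\sum_kM_k$ and, after inverting the transform, $\rho=\sum_k\rho_k$. The term $\rho_0$ is the Poissonian DOS
\[
p(E)=\sqrt{\beta/2\pi}\;e^{-\beta E^2/2}.
\]

{\it The general virial term.} Expansion in $V$ gives an absolutely convergent sum over closed walks $o=x_0,x_1,\dots,x_n=o$ with $x_{j}\neq x_{j+1}$:
\[
(e^{\tau H})_{oo}=\sum_{\rm walks}\tau^n\,V_{x_0x_1}\cdots V_{x_{n-1}x_n}
\int_{\substack{t_j\ge0\\ t_0+\dots+t_n=1}}e^{\tau\sum_jt_j\varepsilon_{x_j}}\,dt_1\cdots dt_n\,.
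\]
Consider the walks whose set of visited sites is $A$, with $|A|=k+1$, and which make $n_{xy}$ steps from $x$ to $y$. These numbers are balanced: $n_x\equiv\sum_yn_{xy}=\sum_yn_{yx}$. The total times $w_x$ spent at the sites lie in the simplex
\[
\Delta_A=\Bigl\{w_x\ge0,\ \sum_{x\in A}w_x=1\Bigr\},
\]
on which $dw$ denotes Lebesgue measure in any $k$ of the coordinates. The root $o$ is visited $n_o+1$ times, and any other site $n_x$ times. Integration over the $t_j$ at fixed $w$ therefore gives
\begin{equation}\label{times}
\frac{w_o^{n_o}}{n_o!}\prod_{x\ne o}\frac{w_x^{n_x-1}}{(n_x-1)!}\,.
\end{equation}

A walk is specified by the ordered list of its exits from each site. By the BEST theorem \cite{BEST}, lists with balanced step numbers come from a closed walk if and only if the last exits $x\to x'$ from the sites $x\ne o$ form a spanning tree $T$ of $A$ directed towards $o$. We call $x'$ the parent of $x$. The number of lists with a given $T$ is
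\begin{equation}\label{lists}
\frac{n_o!\,\prod_{x\ne o}(n_x-1)!\;n_{xx'}}{\prod_{x\ne y}n_{xy}!}\,.
\end{equation}
The product of (\ref{times}) and (\ref{lists}) is $\prod_{x\ne y}(w_x^{n_{xy}}/n_{xy}!)\prod_{x\ne o}(n_{xx'}/w_x)$, as in Proposition 2.1 of Ref.~\cite{HKST}.

Balance allows us to replace $\prod w_x^{n_{xy}}$ by $\prod(w_xw_y)^{n_{xy}/2}$. We then impose it by averaging $\prod e^{in_{xy}\theta_{xy}}$ over independent uniform angles $\theta_x$, where $\theta_{xy}=\theta_x-\theta_y$. Now all $n_{xy}\ge0$ can be summed freely, because the factor $\prod n_{xx'}$ ensures that every site of $A$ is visited. With $B_{xy}=\tau V_{xy}\sqrt{w_xw_y}\,e^{i\theta_{xy}}$, the walks that visit exactly $A$ contribute
\begin{equation}\label{quenched}
\sum_T\int_{\Delta_A}dw\,\Bigl\langle\exp\Bigl(\tau\sum_x\varepsilon_xw_x+\sum_{x\ne y}B_{xy}\Bigr)\prod_{x\ne o}\frac{B_{xx'}}{w_x}\Bigr\rangle_\theta .
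\end{equation}
The singularities are no worse than $w_x^{-1/2}$, so the disorder average may be taken inside the integral.

A tree uses each pair of sites at most once. Hence only two Gaussian averages are needed. With $X=B_{xy}+B_{yx}$, Eq.~(\ref{model}) gives
\[
\langle e^{X}\rangle=e^{\tau^2J_{xy}c_{xy}w_xw_y/\beta}\,,\qquad
\Bigl\langle\frac{B_{xy}}{w_x}\,e^{X}\Bigr\rangle=\frac{\tau^2}{\beta}\,J_{xy}\,a_{xy}\,w_y\,\langle e^X\rangle ,
\]
where
\[
a_{xy}=\tfrac12\bigl(1+e^{2i\theta_{xy}}\bigr),\quad c_{xy}=\cos^2\theta_{xy}\quad(\beta=1);\qquad
a_{xy}=c_{xy}=1\quad(\beta=2).
\]
The average of (\ref{quenched}) involves only the submatrix on $A$. Summing it over $o\in A\subset B$ gives $M^B$, so by M\"obius inversion it equals $M_A$ of Eq.~(\ref{vir}). We have proved that {\it for every $k$, $N$, $J$ and complex $\tau$,}
\begin{equation}\label{tree}
M_k(\tau)=\Bigl(\frac{\tau^2}{\beta}\Bigr)^{k}\sum_{\substack{A\ni o\\|A|=k+1}}\ \sum_T\int_{\Delta_A}dw\,
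\Bigl\langle e^{\tau^2Q/2\beta}\prod_{x\in A\setminus o}J_{xx'}\,a_{xx'}\,w_{x'}\Bigr\rangle_\theta ,
\end{equation}
{\it where $T$ runs over the spanning trees of $A$ and}
\[
Q=\sum_{x\in A}w_x^2+\sum_{x\ne y\in A}J_{xy}\,c_{xy}\,w_xw_y\,.
\]
Note that $Q\ge\sum w_x^2\ge1/(k+1)$. Thus each $\rho_k$ is a smooth function.

For $k=1$, put $w=\frac12\pm Y$, $Z=t^2J_{xy}/2$ and $s=Z(\frac14-Y^2)$. Summation over the root gives
\[
C_1(t)=-e^{-t^2/4\beta}\sum_{x<y}Z\int_{-1/2}^{1/2}dY\,e^{-t^2Y^2/\beta-s}\times
\begin{cases}I_0(s)-I_1(s),&\beta=1,\\ 1,&\beta=2,\end{cases}
\]
which is the general formula of Ref.~\cite{YK}. For $\beta=2$ the angles drop out at all orders:
\[
C_k(t)=\Bigl(-\frac{t^2}2\Bigr)^k\sum_{|A|=k+1}\sum_T\ \prod_{\{x,y\}\in T}J_{xy}\int_{\Delta_A}dw\;e^{-t^2Q/4}\prod_{x\in A}w_x^{\deg_Tx-1}.
\]
As a check, take $J_{xy}=1$. Then $Q=1$ and, by Cayley's formula, $\sum_T\prod w_x^{\deg_T x-1}=1$. This yields the known GUE result $C(t)=e^{-t^2/4}\sum_k\binom{N}{k+1}(-t^2/2)^k/k!$.

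{\it Convergence of the series.} Let $d_x$ be the number of children of $x$, so that $\prod_{x\neq o} w_{x'}=\prod_x w_x^{d_x}$ and $\sum_x d_x=k$. For any $\Phi\ge0$ that depends only on the shape of the rooted tree,
\begin{equation}\label{count}
\sum_{|A|=k+1}\sum_T\Phi(T)\prod_{x\ne o}J_{xx'}\ \le\ S^k\sum_{{\cal T}}\frac{\Phi({\cal T})}{\prod_xd_x!}\,.
\end{equation}
Here ${\cal T}$ runs over the unlabeled rooted trees with $k$ edges in which the children of each vertex are ordered. There are $(2k)!/[k!(k+1)!]\le4^k$ of them. To prove (\ref{count}), order the children of $T$ in all $\prod d_x!$ ways, drop the condition that the sites be distinct, and sum over the sites starting from the leaves. Since $\int dw\prod w_x^{d_x}=\prod d_x!/(2k)!$, a first consequence is
\begin{equation}\label{mass}
\sum_{|A|=k+1}\sum_T\int_{\Delta_A}dw\prod_{x\ne o}J_{xx'}w_{x'}\ \le\ \frac{S^k}{k!\,(k+1)!}\,.
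\end{equation}

For real $t$ the angular average obeys
\begin{equation}\label{angle}
\Bigl|\Bigl\langle e^{-t^2Q/2\beta}\prod_{x\ne o}a_{xx'}\Bigr\rangle_\theta\Bigr|\le\Bigl(\frac\beta2\Bigr)^k e^{-t^2\sum_xw_x^2/2\beta}.
\end{equation}
This is obvious for $\beta=2$. For $\beta=1$, each pair of sites contributes to the exponential a factor $e^{-\gamma(1+\cos2\theta_{xy})}$ with $\gamma\ge0$. The moduli of its Fourier coefficients sum to $e^{-\gamma}\sum_nI_n(\gamma)=1$. For the product over all pairs the corresponding sum is therefore at most $1$. On the other hand, $\prod a_{xx'}$ consists of $2^k$ harmonics, each with coefficient $2^{-k}$. They are distinct, because the angle differences along a tree are linearly independent. This gives (\ref{angle}).

Equations (\ref{tree}), (\ref{mass}) and (\ref{angle}) imply
\begin{equation}\label{timebound}
|M_k(it)|\le\frac{(St^2/2)^k}{k!\,(k+1)!}\;e^{-t^2/[2\beta(k+1)]}.
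\end{equation}
In the time domain the series thus converges for every $S$, uniformly in $N$ and on bounded time intervals.

In the energy domain we use $|\rho_k(E)|\le\pi^{-1}\int_0^\infty|M_k(it)|\,dt$. Apply (\ref{angle}) and (\ref{count}), and change the variables $(t,w)$ to $\ell_x=tw_x/\sqrt\beta$. The integral factorizes over the vertices:
\begin{equation}\label{rhok}
|\rho_k(E)|\le\frac{\sqrt\beta}{\pi}\,g_k\Bigl(\frac{\beta S}2\Bigr)^k,\qquad
g_k=\sum_{\cal T}\prod_x\int_0^\infty\frac{\ell^{d_x}}{d_x!}\,e^{-\ell^2/2}\,d\ell\,.
\end{equation}
Define
\[
f(u)=\int_0^\infty e^{u\ell-\ell^2/2}d\ell\,,\qquad
\sigma_*=\max_{u>0}\frac{u}{f(u)}=\frac{u_*}{f(u_*)}\,.
\]
Since $f'=uf+1$, the maximizer solves $(1-u^2)f(u)=u$, which gives $u_*\approx0.84$ and $\sigma_*\approx0.2945$.

Decomposing a tree at its root shows that $g(\sigma)=\sum_k g_k\sigma^k$ is the increasing limit of the iteration $g\mapsto f(\sigma g)$ started at zero. If $\sigma\le\sigma_*$, all iterates are at most $f(u_*)$. Conversely, if $g(\sigma)$ is finite, then $u=\sigma g(\sigma)$ satisfies $\sigma=u/f(u)\le\sigma_*$. So the radius of convergence of $g$ is exactly $\sigma_*$, and $g_k\le f(u_*)\sigma_*^{-k}$. We conclude that {\it for all profiles, all $N$ and all real $E$,}
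\begin{equation}\label{conv}
|\rho_k(E)|\le\frac{\sqrt\beta f(u_*)}{\pi}\Bigl(\frac{S}{S_*}\Bigr)^k,\qquad
S_*=\frac{2\sigma_*}{\beta}\approx\frac{0.589}{\beta}\,.
\end{equation}

{\it The constant $S_*$ cannot be increased in either symmetry class.} Take the Rosenzweig-Porter profile $J_{xy}=S/(N-1)$ and let $N\to\infty$ at fixed $k$. Then (\ref{count}) becomes an equality, $Q\to\sum w_x^2$, and $\langle\prod a_{xx'}\rangle_\theta=(\beta/2)^k$. By dominated convergence,
\[
\rho_k(0)\to(-1)^k\,\frac{\sqrt\beta}{\pi}\,g_k\Bigl(\frac{\beta S}{2}\Bigr)^k .
\]
The bound (\ref{rhok}) is thus attained at every order, and for $S>S_*$ these limits are unbounded in $k$.

{\it Tails at arbitrary coupling.} A bound on the absolute error says little about the tails, where $p(E)$ is itself very small. We now prove the following statement. {\it Fix any $S_0<\infty$ and $\kappa_0<1$. There are constants $C$ and $E_0$, depending only on $S_0$ and $\kappa_0$, such that for $S\le S_0$, $\kappa\le\kappa_0$ and $|E|\ge E_0$,}
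\begin{equation}\label{rel}
|\rho_k(E)|\le C\,(S/2S_0)^k\,p(E)\,,
\end{equation}
\begin{equation}\label{tail}
\Bigl|\frac{\rho(E)}{p(E)}-K\Bigr|\le\frac{C}{E^2}\,,\qquad K=\prod_{y\ne o}(1-J_{oy})^{-\beta/2}.
\end{equation}

Below, $C$ and $c$ are positive constants that depend only on $S_0$ and $\kappa_0$, and $S_1=2S_0$. The function $\rho_k$ is even, so let $E>0$. For each $(A,T,w,\theta)$ we invert the integrand of (\ref{tree}) by applying $(2\pi i)^{-1}\int d\tau\,e^{-\tau E}$. As $Q>0$, any vertical line may serve as the contour. We use $|a_{xy}|\le1$, the identity
\begin{equation}\label{gap}
1-Q=\sum_{x\ne y}(1-J_{xy}c_{xy})\,w_xw_y\ \ge\ (1-\kappa_0)\Bigl(1-\sum_xw_x^2\Bigr),
\end{equation}
and the following bound on the total weight in (\ref{mass}):
\begin{equation}\label{crude}
\frac{(S|\tau|^2/\beta)^k}{k!\,(k+1)!}\le(S/S_1)^k\,e^{2|\tau|\sqrt{S_1/\beta}} .
\end{equation}

(i) Suppose first that all $w_x\le1/2$. Then $\sum w_x^2\le1/2$, so $Q\le q\equiv(1+\kappa_0)/2$. Take $\tau=\beta(E+i\eta)/Q$ and put $R^2=E^2+\eta^2$. The exponent $\tau^2Q/2\beta-\tau E$ equals $-\beta R^2/2Q$. By (\ref{mass}) and (\ref{crude}), this region contributes to $|\rho_k|$ at most
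\[
(S/S_1)^k\sup_{0<Q\le q}\ \frac{\beta}{2\pi Q}\int d\eta\,
\exp\Bigl[-\frac{\beta R^2/2-2\sqrt{\beta S_1}\,R}{Q}\Bigr].
\]
Choose $q<q'<1$. For large $E$ the numerator in the exponent exceeds $q'\beta R^2/2$, and the supremum is at most $Ce^{-q'\beta E^2/2q}$. The contribution is therefore bounded by $C(S/S_1)^ke^{-cE^2}p(E)$.

(ii) In the rest of the simplex there is a unique site $h$ with $w_h>1/2$, and $Q>1/4$. Take $\tau=\beta E+it$ and put $z=\tau^2/\beta$. This region contributes to $\rho_k$ exactly
\begin{equation}\label{near}
p(E)\int\frac{dt}{\sqrt{2\pi\beta}}\,e^{-t^2/2\beta}\,\Psi_k(z)\,,
\end{equation}
where
\[
\Psi_k(z)=z^k\sum_{A,T,h}\int_{w_h>1/2}dw\,\Bigl\langle e^{-z(1-Q)/2}\prod_{x\ne o}J_{xx'}a_{xx'}w_{x'}\Bigr\rangle_\theta .
\]
For $|t|>\beta E/2$ we have $|e^{-z(1-Q)/2}|\le e^{3t^2/8\beta}$ and $|\tau|\le\sqrt5\,|t|$. By (\ref{crude}), this range of $t$ again contributes at most $C(S/S_1)^ke^{-cE^2}p(E)$.

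For $|t|\le\beta E/2$ we have ${\rm Re}\,z\ge3|z|/5$ and $|z|\ge\beta E^2$. Put $u=1-w_h=\sum_{x\ne h}w_x$. Keeping in (\ref{gap}) only the pairs that contain $h$ gives $1-Q\ge(1-\kappa_0)u$. Hence
\[
|e^{-z(1-Q)/2}|\le e^{-\lambda|z|u}\,,\qquad\lambda=\tfrac3{10}(1-\kappa_0).
\]
Bound $w_h$ by $1$ and integrate each of the other $w_x$ over $(0,\infty)$, which gives a factor $d_x!\,(\lambda|z|)^{-d_x-1}$. There are at most $(k+1)4^k\le8^k$ pairs $({\cal T},h)$. By (\ref{count}), the terms of $\Psi_k$ with a given $j=k-d_h$ are bounded in total by
\begin{equation}\label{kj}
\Bigl(\frac{8S}{\lambda}\Bigr)^k\frac{(\lambda|z|)^{-j}}{d_h!}
=\Bigl(\frac S{S_1}\Bigr)^k\,\frac{(8S_1/\lambda)^{d_h}}{d_h!}\Bigl(\frac{8S_1}{\lambda^2|z|}\Bigr)^j .
\end{equation}
For $|z|\ge16S_1/\lambda^2$ this gives $|\Psi_k|\le2e^{8S_1/\lambda}(S/S_1)^k$, which completes the proof of (\ref{rel}). It also shows that the terms with $j\ge1$, summed over all $k$, are $O(1/|z|)$.

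(iii) It remains to sum the terms with $j=0$. In these terms $h=o$, and $T$ is a star with center $o$ and a set $B$ of $k$ leaves. Put
\[
L=\sum_{y\in B}(1-J_{oy}c_{oy})\,w_y\,,\qquad(1-\kappa_0)u\le L\le u .
\]
By (\ref{gap}), $(1-Q)/2=(1-u)L+r$ with $0\le r\le u^2/2$. Thus $(1-Q)/2$ and $L$ differ by at most $u^2$, and both are at least $(1-\kappa_0)u/2$.

We replace $e^{-z(1-Q)/2}$ by $e^{-zL}$, replace $w_o^k=(1-u)^k$ by $1$, and extend the integration from $u<1/2$ to all $w_y>0$. Apart from the factor $z^k\prod J_{oy}a_{yo}$, the integrand changes by at most
\[
\bigl(|z|u^2+ku+2u\bigr)e^{-\lambda|z|u}\le C(k+1)\,|z|^{-1}e^{-\lambda|z|u/2}.
\]
Since $\sum_{|B|=k}\prod_{y\in B}J_{oy}\le S^k/k!$, the total error is at most
\[
\frac{C}{|z|}\sum_k\frac{(k+1)(2S/\lambda)^k}{k!}=O(1/|z|).
\]
After these replacements the leaves decouple. Each leaf gives
\[
\Bigl\langle\int_0^\infty zJ_{oy}a_{yo}\,e^{-z(1-J_{oy}c_{oy})w}dw\Bigr\rangle_\theta
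=\Bigl\langle\frac{J_{oy}c_{oy}}{1-J_{oy}c_{oy}}\Bigr\rangle_\theta=(1-J_{oy})^{-\beta/2}-1 .
\]
Here we used that ${\rm Re}\,a_{yo}=c_{oy}$ and that ${\rm Im}\,a_{yo}$ is odd in the angle. The sum over all $B$, including the empty set, equals $K$. So $\sum_k\Psi_k(z)=K+O(E^{-2})$ for $|t|\le\beta E/2$. Inserting this in (\ref{near}), and using $K\le C$, proves (\ref{tail}).

The first-order expansion of $K$ is $1+\beta b^2R_N(1)$, the factor found in Ref.~\cite{YK}. The full product has a simple meaning. Averaging the Schur complement formula over $\varepsilon_o$, as in Wegner's estimate \cite{Weg}, gives
\[
\rho(E)=\langle p(E-\Sigma(E))\rangle ,
\]
where $\Sigma(E)$ is the self-energy of the site $o$. At fixed $N$, $E\,\Sigma(E)\to\sum_y|V_{oy}|^2$ as $E\to\infty$. By Fatou's lemma, $\liminf\rho/p\ge\langle\exp(\beta\sum_y|V_{oy}|^2)\rangle$. This average equals $K$ if all $J_{oy}<1$, and it is infinite otherwise. Hence {\it the condition $\kappa<1$ is necessary} for the tails to be proportional to the Poissonian one at every site.

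Finally, use (\ref{rel}) with $S_0=\kappa_0=S_*<1$, which is allowed for $S\le S_*$ because $\kappa\le S$. For $|E|\le E_0$ use (\ref{conv}). Together they give, with an absolute constant $C$,
\begin{equation}\label{unif}
\Bigl|\rho(E)-\sum_{k<n}\rho_k(E)\Bigr|\le C\,\frac{(S/S_*)^n}{1-S/S_*}\;p(E)
\qquad\mbox{for }S<S_*\mbox{ and all }E,\,N,\,n .
\end{equation}
The truncated virial series is therefore accurate relative to $p(E)$ over the whole spectrum.

{\it Power-law banded matrices.} Consider the profile (\ref{PL}) with $\alpha>1/2$ and any $b>0$. Since $(N/\pi)\sin(\pi n/N)\ge2n/\pi$ for $0\le n\le N/2$, we have $S\le S_0<\infty$ and $\kappa\le\kappa_0<1$ uniformly in $N$. Use the displacements along the edges of $T$ as summation variables. Dominated convergence then shows that each $M_k$ and $\rho_k$ has a limit as $N\to\infty$. The limit is given by (\ref{tree}) on $\mathbb Z$, with $J_{xy}=1/(1+|(x-y)/b|^{2\alpha})$, and all our bounds carry over to it. In particular,
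\[
\rho(E)=p(E)\prod_{n=1}^\infty\Bigl[1+\Bigl(\frac bn\Bigr)^{2\alpha}\Bigr]^{\beta}\,\bigl[1+O(E^{-2})\bigr].
\]
The absence of Lifshitz tails, inferred in Ref.~\cite{YK} from the first order in $b^2$, thus holds at every bandwidth. At the critical point Euler's product gives
\begin{equation}\label{Kpl}
K_{\rm PLBRM}=\Bigl(\frac{\sinh\pi b}{\pi b}\Bigr)^{\beta}.
\end{equation}
At that point $S=\pi b\coth\pi b-1$. So (\ref{unif}) applies for $b\le0.44$ if $\beta=1$, and for $b\le0.30$ if $\beta=2$. For small $b$, the two-level approximation has a relative error $O(b^4)$ at all energies.

We turn to long times, with $\alpha=1$, $\beta=2$ and $N=\infty$. Fix $b$ and $k\geq1$, and let $m=k+1$. Write the sum over $A$ as $1/k!$ times a sum over distinct sites $x_1,\dots,x_k\ne x_0=0$. If some $w_i<1/2m$, then $\sum w_i^2\ge1/m+1/4m^2$. By (\ref{mass}), this region contributes $O(t^{2k}e^{-t^2/16m^2})$ to $e^{t^2/4m}M_k(it)$. In the remaining region substitute
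\[
w_i=\frac1m+\frac{\eta_i}{t}\,,\qquad x_i=\frac{bt}{\sqrt2\,m}\,y_i\,.
\]
With $y_{ij}=y_i-y_j$, we have $t^2J_{ij}\le2m^2/y_{ij}^2$, and equality is reached as $t\to\infty$. Each edge of $T$, taken with its own term in $Q$, is bounded by $t^2J_{ij}e^{-t^2J_{ij}/8m^2}\le{\rm const}/(1+y_{ij}^2)$. The product of these bounds over a tree is integrable, so the Riemann sums converge by dominated convergence. The Gaussian integral over $\eta$, with $\sum\eta_i=0$, equals $(4\pi)^{k/2}m^{-1/2}$. We obtain
\begin{equation}\label{prelong}
\lim_{t\to\infty}e^{t^2/4m}M_k(it)=\frac{(-b)^k(2\pi)^{k/2}}{k!\,\sqrt m}\,{\cal I}_k\,,\qquad
{\cal I}_k=\int_{\mathbb R^k}dy\;e^{-\sum_{i<j}y_{ij}^{-2}}\sum_T\prod_{\{i,j\}\in T}y_{ij}^{-2}\,.
\end{equation}

To evaluate ${\cal I}_k$, introduce the forces $F_i=\sum_{j\ne i}1/y_{ij}$ for $i=0,\dots,k$. They satisfy $\sum_iF_i=0$. They also satisfy $\sum_iF_i^2=2\sum_{i<j}y_{ij}^{-2}$, since the three-body terms cancel, as is familiar from the Calogero model. By the matrix-tree theorem, the sum over $T$ in (\ref{prelong}) is the modulus of the Jacobian $\partial(F_1,\dots,F_k)/\partial(y_1,\dots,y_k)$. It remains to count the preimages of a generic $F$.

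Fix an ordering of the points, with gaps $s_1,\dots,s_k>0$. Let $P_l$ be the sum of the $F_i$ to the right of the $l$-th gap. A preimage with this ordering is a critical point of
\[
\sum_{i<j}\log|y_{ij}|-\sum_lP_ls_l\,,
\]
which is strictly concave in the gaps. If all $P_l>0$, this function tends to $-\infty$ at the boundary and at infinity, so there is exactly one preimage. Conversely, a preimage requires all $P_l>0$, because $P_l$ is then the sum of $1/|y_{ij}|$ over the pairs separated by the gap.

For generic $F$ with zero sum, exactly one of the $m$ cyclic shifts of an ordering has all $P_l>0$, namely the one that ends at the minimum of the partial sums. This is the cycle lemma. There are therefore $m!/m=k!$ preimages, and
\[
{\cal I}_k=k!\int dF_1\cdots dF_k\;e^{-\sum_{i=0}^kF_i^2/2}=k!\,(2\pi)^{k/2}m^{-1/2}.
\]
Thus, {\it for every $b>0$ and every $k$,}
\begin{equation}\label{long}
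M_k(it)=\frac{(-2\pi b)^k}{k+1}\;e^{-t^2/[4(k+1)]}\,\bigl[1+o(1)\bigr],\qquad t\to\infty .
\end{equation}
For $k=1$ this is the term $-\pi b\,e^{-t^2/8}$ of Ref.~\cite{YK}.

{\it Comparison with the Moshe-Neuberger-Shapiro model.} We take from Ref.~\cite{MNS} (see also \cite{Joh}) the large-$N$ DOS per level of the unitary MNS model. It is that of a Fermi gas in a parabolic well:
\[
\rho_{\rm MNS}(E)=\frac1{2\pi^2b}\int_{-\infty}^{\infty}\frac{d\xi}{1+\zeta^{-1}e^{\xi^2+E^2}}\,,\qquad\zeta=e^{2\pi b}-1 .
\]
For $\zeta<1$ its Fourier transform is
\[
M_{\rm MNS}(it)=\sum_{k=0}^\infty\frac{(-1)^k\,\zeta^{k+1}}{2\pi b\,(k+1)}\;e^{-t^2/[4(k+1)]}.
\]
To leading order in $b$, the $k$-th coefficient is $(-2\pi b)^k/(k+1)$, the same as in (\ref{long}). The long-time agreement found in Ref.~\cite{YK} for two levels therefore extends, term by term, to any number of levels.

The tails behave differently. The ratio $\rho_{\rm MNS}/p$ tends to $K_{\rm MNS}=\zeta/2\pi b$, the constant that also shifts the Gumbel edge in Theorem 1.9 of Ref.~\cite{Joh}. With (\ref{Kpl}) at $\beta=2$,
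\begin{equation}\label{ratio}
\lim_{|E|\to\infty}\frac{\rho_{\rm PLBRM}(E)}{\rho_{\rm MNS}(E)}=\frac{1-e^{-2\pi b}}{2\pi b}\,.
\end{equation}
This ratio is less than one for every $b>0$, so the nonequivalence of the two models is not confined to almost diagonal matrices. It even tends to zero as $b\to\infty$, where their bulk level statistics are expected to coincide \cite{KM}.

\begin{thebibliography}{99}
\bibitem{MF} A.~D. Mirlin, Y.~V. Fyodorov, F.-M. Dittes, J. Quezada, and T.~H. Seligman, Phys. Rev. E {\bf 54}, 3221 (1996).
\bibitem{MNS} M. Moshe, H. Neuberger, and B. Shapiro, Phys. Rev. Lett. {\bf 73}, 1497 (1994).
\bibitem{KM} V.~E. Kravtsov and K.~A. Muttalib, Phys. Rev. Lett. {\bf 79}, 1913 (1997).
\bibitem{Joh} K. Johansson, {\it From Gumbel to Tracy-Widom}, arXiv:math/0510181. The grand canonical form of the model is used there, and its parameter $c$ is our $1/2\pi b$.
\bibitem{YK0} O. Yevtushenko and V.~E. Kravtsov, J. Phys. A {\bf 36}, 8265 (2003).
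\bibitem{YK} O. Yevtushenko and V.~E. Kravtsov, {\it Density of states for almost diagonal random matrices}, arXiv:cond-mat/0309548.
\bibitem{KYC} V.~E. Kravtsov, O. Yevtushenko, and E. Cuevas, arXiv:cond-mat/0510378.
\bibitem{YO} O. Yevtushenko and A. Ossipov, arXiv:cond-mat/0701444.
\bibitem{KrYC} S. Kronm\"uller, O.~M. Yevtushenko, and E. Cuevas, arXiv:0910.0382.
\bibitem{CFS} F. Constantinescu, J. Fr\"ohlich, and T. Spencer, J. Stat. Phys. {\bf 34}, 571 (1984).
\bibitem{KKN} M. Kaminaga, M. Krishna, and S. Nakamura, arXiv:1205.0077.
\bibitem{Kam} M. Kaminaga, arXiv:2605.00478.
\bibitem{DPS} M. Disertori, H. Pinson, and T. Spencer, arXiv:math-ph/0111047.
\bibitem{FYY} J. Fan, F. Yang, and J. Yin, arXiv:2604.12248.
\bibitem{BH} B. Brodie and P.~D. Hislop, arXiv:2008.13167.
\bibitem{HKST} R. Huang, D. Kious, V. Sidoravicius, and P. Tarr\`es, arXiv:1803.06930.
\bibitem{Lut} J.~M. Luttinger, J. Math. Phys. {\bf 24}, 2070 (1983).
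\bibitem{BHK} D. Brydges, R. van der Hofstad, and W. K\"onig, Ann. Probab. {\bf 35}, 1307 (2007).
\bibitem{Lass} B. Lass, C. R. Acad. Sci. Paris, S\'er. I {\bf 333}, 155 (2001).
\bibitem{Ber} O. Bernardi, arXiv:1011.2311.
\bibitem{Gur} R. Gurau, arXiv:1604.08856.
\bibitem{BEST} T. van Aardenne-Ehrenfest and N.~G. de Bruijn, Simon Stevin {\bf 28}, 203 (1951).
\bibitem{Weg} F. Wegner, Z. Phys. B {\bf 44}, 9 (1981).
\end{thebibliography}

\end{document}
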